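\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ObsDiam}{\operatorname{ObsDiam}}
\newcommand{\PartDiam}{\operatorname{PartDiam}}
\newcommand{\Sep}{\operatorname{Sep}}
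\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diam}{\operatorname{diam}}

\title[Observable diameter and the transport--entropy profile]{Observable diameter of product measures\\
and the transport--entropy profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every metric measure space of finite diameter and every $1\le p<\infty$,
we express the growth of the observable diameter of its $\ell^p$-powers through
one concave function attached to the factor. The formula gives the order at all
levels $\kappa$. For $\kappa\le1/20$ it gives the $p$-th power of the observable
diameter up to a logarithmic additive error, and the same precision holds for the
separation distance at all levels. We deduce the order for an arbitrary
probability measure on $[0,1]$ from its quantile function. For densities
asymptotic to powers at an interior zero, we find the leading constant at every
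level whenever the observable diameter diverges.
\end{abstract}

\maketitle

\section{Introduction}

Gromov's observable diameter and separation distance \cite{Gromov,ShioyaBook}
quantify the concentration of measure on a metric measure space, or mm-space.
For the $n$-th $\ell^p$-power of an mm-space of finite diameter, Ozawa and Shioya
\cite{OS}, following Gromov, bounded the observable diameter by a multiple of
$n^{1/(2p)}$. They showed that this order is attained when $p=1$ and when the
factor is uniformly discrete. Other factors can give slower growth, and a problem
of Shioya, recalled in the introduction of \cite{Shioya}, asks what happens for
the unit interval with a given probability density. In \cite{Shioya} he found the
order, up to unspecified multiplicative constants, when the density has a single
interior zero of power type.

Transport inequalities suggest an answer for general factors. The method of
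Marton \cite{Marton}, in the nonlinear form due to Gozlan and L\'eonard \cite{GL},
turns a bound on transport cost in terms of entropy into concentration on products.
Such bounds give the right exponent for sets of exponentially small measure;
see Yu \cite{Yu}. For $\ell^1$-powers of a finite space, Alon, Boppana, and Spencer
\cite{ABS} obtained logarithmic asymptotics at all distances much larger than
$\sqrt n$. The observable diameter, however, concerns sets of fixed measure.
In that regime, Gozlan, Roberto, and Samson \cite{GRS} characterized
dimension-free concentration for $p=2$ by the Poincar\'e inequality, and Nakajima
\cite{Nakajima} proved Gaussian comparison theorems for $\ell^1$-products of
graphs, intervals, and circles with uniform measures. We treat the same regime for
all bounded factors and all finite $p$.

Throughout the paper, $1\le p<\infty$ and $(X,d,\mu)$ is an mm-space of finite
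diameter whose measure is not a point mass. We rescale so that $\diam X\le1$, and put
\[
 X_{n,p}:=(X^n,d_p,\mu^{\otimes n}),\qquad
 d_p(x,y)^p:=\sum_{i=1}^nd(x_i,y_i)^p.
\]
With $W_p$ the Wasserstein distance and $H$ the relative entropy, let
\[
 \omega_0(t):=\sup\{W_p(\nu,\mu)^p\mid H(\nu\mid\mu)\le t\}\qquad(t>0).
\]
We call the least concave majorant $\omega$ of $\omega_0$ the
\emph{transport--entropy profile} of $X$. Let $\gamma$ be the standard Gaussian
measure on $\R$, with density $\varphi$ and distribution function $\Phi$. Put
\[
 \Omega_n(z):=n\,\omega\Bigl(\frac{z^2}{2n}\Bigr),\qquad
 b(t):=\Phi^{-1}(1-t),\qquad z_\kappa:=2b(\kappa/2).
\]
We write $A_n\asymp B_n$ if $A_n/B_n$ lies between two positive constants for all
large $n$, and $A_n\sim B_n$ if $A_n/B_n\to1$.

\begin{mthm}
\leavevmode
\begin{enumerate}[label=(\roman*),font=\upshape]
\item For every $0<\kappa<1$,
\[
 \ObsDiam(X_{n,p};-\kappa)\asymp\bigl(n\,\omega(1/n)\bigr)^{1/p}.
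\]
\item If $0<\kappa\le1/20$, then, for every $n\ge1$,
\[
 \bigl|\ObsDiam(X_{n,p};-\kappa)^p-\Omega_n(z_\kappa)\bigr|
 \le K\log\bigl(2+\Omega_n(z_\kappa)\bigr),
\]
where $K$ depends only on $p$ and $\kappa$.
\item Let $\kappa_0,\kappa_1>0$ satisfy $\kappa_0+\kappa_1<1$, and put
$z:=b(\kappa_0)+b(\kappa_1)$. Then, for every $n\ge1$,
\[
 \bigl|\Sep(X_{n,p};\kappa_0,\kappa_1)^p-\Omega_n(z)\bigr|
 \le K\log\bigl(2+\Omega_n(z)\bigr),
\]
where $K$ depends only on $\kappa_0$ and $\kappa_1$.
\end{enumerate}
\end{mthm}

By (i), the observable diameter stays bounded exactly when
$W_p(\cdot,\mu)^p\le CH(\cdot\mid\mu)$ for some $C$. We do not determine its limit
in that case. In every other case, (ii) and (iii) are asymptotic equalities.
The upper estimate in (i) can also be obtained by Marton's method, but that method
does not give the leading constants in (ii) and (iii).

On the interval the order can be made explicit, which answers Shioya's problem
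without any assumption on the measure. For $X=[0,1]$, let $Q$ be the quantile
function of $\mu$, extended by $Q(0+)$ on $(-\infty,0]$ and by $Q(1-)$ on
$[1,\infty)$. Let $\cI$ consist of the intervals $[2^{-j-1},2^{-j}]$, $j\ge1$, and
their reflections about $1/2$. Put
\[
 E_I(r):=\int_I\bigl(Q(u+r)-Q(u-r)\bigr)^p\,du,\qquad
 \Xi(s):=\sum_{I\in\cI}\ \sup_{0\le r\le|I|/4}\Bigl(E_I(r)-\frac{sr^2}{|I|}\Bigr),
\]
and write $E:=E_{[0,1]}$.

\begin{thm}\label{thm:interval}
Let $\mu$ be any Borel probability measure on $[0,1]$ other than a point mass, and
let $0<\kappa<1$. Then
\[
 \ObsDiam(X_{n,p};-\kappa)^p\asymp\inf_{s\ge1}\bigl(s+n\,\Xi(s)\bigr).
\]
If $Q$ is Lipschitz near $0$ and near $1$, then also
\[
 \ObsDiam(X_{n,p};-\kappa)^p\asymp\max_{1\le k\le n}k\,E(k^{-1/2}).
\]
\end{thm}

The second formula contains the main theorem of \cite{Shioya} for finite $p$, and
it also applies to zeros of infinite order; see Remark~\ref{rem:examples}.

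For a power-type zero we go beyond the order. Suppose that $\mu$ has a density
$\rho$ on $[0,1]$ which is bounded away from zero outside each neighborhood of a
point $a\in(0,1)$, and that
\begin{equation}\label{eq:power}
 \rho(a\pm s)\sim c_\pm s^{\alpha_\pm}\quad(s\downarrow0),
 \qquad c_\pm,\alpha_\pm>0.
\end{equation}
This is the setting of \cite{Shioya}, with the two-sided bounds near $a$
strengthened to equivalences. Put
\[
 \alpha_*:=\max\{\alpha_-,\alpha_+\},\quad
 \tau:=\frac1{\alpha_*+1},\quad
 \lambda:=\mu([0,a]),\quad \sigma:=\sqrt{\lambda(1-\lambda)}.
\]
Let $k_\pm:=(\tau c_\pm)^{-\tau}$ if $\alpha_\pm=\alpha_*$, and $k_\pm:=0$
otherwise. Define $q(\pm y):=\pm k_\pm y^\tau$ for $y\ge0$, and
$J:=\int_\R(q(y+1)-q(y))^p\,dy$. Let $\cB$ be the set of absolutely continuous
$\chi:[0,1]\to\R$ with $\chi(0)=\chi(1)=0$ and $\int_0^1(\chi')^2\le1$. Finally,
for $0<\theta\le1$, put
\[
 D_\theta(\kappa):=\ObsDiam(\R,|x-y|^\theta,\gamma;-\kappa).
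\]

\begin{thm}\label{thm:constants}
Under these assumptions, the following hold for every $0<\kappa<1$.
\begin{enumerate}[label=(\alph*),font=\upshape]
\item If $1\le p<2$ and $\alpha_*(p-1)<1$, then
\[
 \ObsDiam(X_{n,p};-\kappa)\sim
 z_\kappa\Bigl(\sup_{\chi\in\cB}\|\chi Q'\|_{L^p(0,1)}\Bigr)n^{1/p-1/2}.
\]
\item If $1<p\le2$ and $\alpha_*(p-1)=1$, then
\[
 \ObsDiam(X_{n,p};-\kappa)\sim
 z_\kappa\,\sigma\tau\Bigl(\frac{k_-^p+k_+^p}2\Bigr)^{1/p}n^{1/p-1/2}(\log n)^{1/p}.
\]
\item If $p>1$ and $\alpha_*>\max\{p-1,1/(p-1)\}$, then, with
$\theta:=1/p+\tau<1$,
\[
 \ObsDiam(X_{n,p};-\kappa)\sim
 D_\theta(\kappa)\,\sigma^\theta J^{1/p}\,n^{\frac1{2p}-\frac1{2(\alpha_*+1)}}.
\]
Moreover, $D_\theta(\kappa)=z_\kappa^\theta$ for $\kappa\le1/20$.
\end{enumerate}
\end{thm}

These are all the ranges in which the orders found in \cite{Shioya} diverge.
For instance, if $\rho(x)=4|x-1/2|$, then
$\ObsDiam(X_{n,2};-\kappa)\sim z_\kappa\sqrt{(\log n)/32}$.
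Case (c) also shows that part (ii) of Main Theorem needs some restriction on
$\kappa$ (Remark~\ref{rem:kappa}), although we have not optimized the value $1/20$.
For $p=1$, Proposition~\ref{prop:p1} gives the limit of
$\ObsDiam(X_{n,1};-\kappa)/\sqrt n$ for every bounded factor and every $\kappa$.

The proof is organized as follows. By the duality of Bobkov and G\"otze \cite{BG},
the profile is controlled by two numbers attached to a pair of Kantorovich
potentials: a variance and a difference of means. A saddle point for these numbers
supplies the parameters for both the upper and the lower bounds.

The upper bound is the main step. It rests on an inequality of
Pr\'ekopa--Leindler type for the mean $\Phi^{-1}(\int\Phi(u)\,d\mu)$, proved on one
factor and then iterated. This mean appears in Borell's proof of the Ehrhard
inequality \cite{Borell}. To estimate it we use the differential equation of the
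Gaussian isoperimetric function, as Bobkov did in \cite{Bobkov}.

For the lower bound we add the potentials over the coordinates and apply the
Berry--Esseen theorem. Combining inf-convolution with the central limit theorem is
the method of \cite{GRS}, and it is applied to an explicit logarithmic function in
\cite[Section~3.7]{Shioya}. Here the potentials come from the saddle point, so
that no constant factor is lost. The passage to arbitrary $\kappa$ in (i) follows
the block amplification of \cite[Section~3.5]{Shioya}.

\section{Preliminaries}

An \emph{mm-space} is a complete separable metric space carrying a Borel
probability measure.

\begin{defn}[Observable diameter and separation distance]
For a Borel probability measure $\nu$ on $\R$ and $0<m<1$, let $\PartDiam(\nu;m)$
be the infimum of the lengths of the closed intervals of $\nu$-measure at least
$m$. For a random variable, $\PartDiam$ refers to its law. For an mm-space
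$(Y,d,\nu)$, put
\begin{align*}
 \ObsDiam(Y;-\kappa)&:=\sup\{\PartDiam(f;1-\kappa)\mid f:Y\to\R\text{ is $1$-Lipschitz}\},\\
 \Sep(Y;\kappa_0,\kappa_1)&:=\sup\{d(A_0,A_1)\mid A_j\subset Y\text{ Borel},\ \nu(A_j)\ge\kappa_j\}.
\end{align*}
\end{defn}

Let $f$ be $1$-Lipschitz, with quantile function
$Q_f(t):=\inf\{y\mid\nu(f\le y)\ge t\}$. The sets $\{f\le Q_f(t)\}$ and
$\{f\ge Q_f(t')\}$ show that
\begin{equation}\label{eq:quantile-sep}
 Q_f(t')-Q_f(t)\le\Sep(Y;t,1-t')\qquad(0<t<t'<1).
\end{equation}
In particular,
\begin{equation}\label{eq:obs-sep}
 \ObsDiam(Y;-\kappa)\le\Sep(Y;\kappa/2,\kappa/2).
\end{equation}
If random variables $Z,Z'$ satisfy $|Z-Z'|\le r$ outside an event of probability
at most $\eps<m$, then
\begin{equation}\label{eq:pd-stable}
 \PartDiam(Z;m)\ge\PartDiam(Z';m-\eps)-2r.
\end{equation}
Also, $\PartDiam(\nu;m)$ is left-continuous in $m$. Indeed, a sequence of closed
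intervals of bounded length whose measures tend to $m$ has a subsequence converging
to a closed interval of measure at least $m$.

\begin{defn}[Wasserstein distance and relative entropy]
For Borel probability measures $\nu,\nu'$ on $X$, the number $W_p(\nu,\nu')^p$ is
the infimum of $\int d(x,y)^p\,d\pi$ over their couplings $\pi$. We put
$H(\nu\mid\mu):=\int\log(d\nu/d\mu)\,d\nu$ if $\nu\ll\mu$, and
$H(\nu\mid\mu):=\infty$ otherwise.
\end{defn}

The Kantorovich duality \cite[Theorem~5.10]{Villani} states that $W_p(\nu,\mu)^p$
is the supremum of $\int g\,d\nu-\int h\,d\mu$ over the bounded Borel functions
satisfying
\begin{equation}\label{eq:pair}
 g(x)-h(y)\le d(x,y)^p\qquad(x,y\in X).
\end{equation}
We also use the Gibbs variational formula
$\sup_\nu(\int g\,d\nu-H(\nu\mid\mu))=\log\int e^g\,d\mu$ for bounded $g$.

The function $\omega$ is positive and concave on $(0,\infty)$. Hence $\omega$ is
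nondecreasing and $\omega(t)/t$ is nonincreasing. Consequently $\Omega_n(z)$ is
nondecreasing in $n$, and $\Omega_n(z)\asymp n\,\omega(1/n)$ for each $z>0$.

\begin{nota}[Convention on constants]
Constants denoted by $K,K_1,\dots$ never depend on $X$ or $n$. The constants in
$\asymp$, $\lesssim$, and $\gtrsim$ may depend on $X$, $p$, and the fixed levels.
For functions on $X$ or $X^n$, the symbols $\E$ and $\Var$ refer to $\mu$ or
$\mu^{\otimes n}$.
\end{nota}

\subsection{Berry--Esseen theorem}

We need summands which are not identically distributed. The next statement is a
special case of Esseen's inequality \cite[Chapter~V, \S2]{Petrov}.

\begin{thm}[Berry--Esseen]\label{thm:BE}
Let $G$ be a finite sum of independent centered random variables with values in
$[-1,1]$, and suppose that $V:=\Var G>0$. Then
$|\Pr(G\le y\sqrt V)-\Phi(y)|\le C_{\mathrm{BE}}/\sqrt V$ for all $y\in\R$, with a
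universal constant $C_{\mathrm{BE}}$.
\end{thm}

\section{The transport--entropy profile}

\subsection{Admissible pairs}

\begin{defn}[Admissible pair]
A pair of Borel functions $g,h:X\to[0,1]$ satisfying \eqref{eq:pair} is called
\emph{admissible}. Note that then $g\le h$. Let $\cK\subset[0,1/4]\times[0,1]$ be
the closed convex hull of the points $(\Var g,\E(h-g))$ with $(g,h)$ admissible.
For $s>0$, put
\[
 \Gamma(s):=\max_{(v,\delta)\in\cK}\Bigl(\frac v{2s}-\delta\Bigr),\qquad
 \Lambda(s):=\sup_\nu\bigl(W_p(\nu,\mu)^p-sH(\nu\mid\mu)\bigr).
\]
\end{defn}

Since $(0,0)\in\cK$, we have $\Gamma\ge0$. Since $\omega$ is the infimum of the
affine majorants of $\omega_0$,
\begin{equation}\label{eq:legendre}
 \omega(t)=\inf_{s>0}\bigl(st+\Lambda(s)\bigr).
\end{equation}
Writing $\Var h-\Var g$ as the covariance of $h-g$ and $h+g$, we also see that
\begin{equation}\label{eq:var-diff}
 |\Var h-\Var g|\le2\,\E(h-g)\qquad\text{whenever }0\le g\le h\le1.
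\end{equation}

\begin{lem}\label{lem:truncate}
If bounded Borel functions $g_0,h_0$ satisfy \eqref{eq:pair}, then there are
$m\in\R$ and an admissible pair $(g,h)$ with $g_0\le m+g\le m+h\le h_0$.
\end{lem}

\begin{proof}
Put $m:=\inf h_0$. Then $h_0-m\ge0$, and $g_0-m\le1$ because $\diam X\le1$. Let $g$
and $h$ be the truncations of $g_0-m$ and $h_0-m$ to $[0,1]$. Truncation is
nondecreasing and $1$-Lipschitz, so it preserves \eqref{eq:pair}.
\end{proof}

\begin{lem}\label{lem:Gamma-Lambda}
For every $s>0$, we have $\Gamma(s+1)\le\Lambda(s)$ and $\Lambda(s+1)\le\Gamma(s)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:truncate}, admissible pairs suffice in the Kantorovich duality.
With $L_g(t):=\log\E e^{t(g-\E g)}$, the Gibbs formula therefore gives
\[
 \Lambda(s)=\sup_{(g,h)\text{ admissible}}\bigl(sL_g(1/s)-\E(h-g)\bigr).
\]
For $t\ge0$, the number $L_g''(t)$ is the variance of $g$ under a probability
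measure whose density with respect to $\mu$ lies in $[e^{-t},e^t]$. Thus
$e^{-t}\Var g\le L_g''(t)\le e^t\Var g$. We integrate twice and use
\[
 e^{-t}-1+t\ge\frac{t^2}{2(1+t)}\quad(t>0),\qquad
 e^t-1-t\le\frac{t^2}{2(1-t)}\quad(0<t<1).
\]
This gives $sL_g(1/s)\ge\Var g/(2(s+1))$ and
$(s+1)L_g(1/(s+1))\le\Var g/(2s)$, as required.
\end{proof}

\subsection{A saddle point}

\begin{lem}\label{lem:saddle}
Fix $z>0$ and $n\ge1$. Let $\Theta$ be the maximum of $z\sqrt{nv}-n\delta$ on
$\cK$, and let $(v_*,\delta_*)$ attain it. Then $v_*>0$, and
$s:=\sqrt{nv_*}/z$ satisfies
\[
 \Theta=\frac{sz^2}2+n\Gamma(s),\qquad
 n\Gamma(s)\le\frac{sz^2}2,\qquad n\delta_*\le\frac z2\sqrt{nv_*}.
\]
Moreover, $|\Theta-\Omega_n(z)|\le z^2/2$.
\end{lem}

\begin{proof}
As $\mu$ is not a point mass, some admissible pair $(g,1)$ has $\Var g>0$. A small
positive multiple of the corresponding point of $\cK$ shows that $\Theta>0$. Hence
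$v_*>0$.

The gradient of $z\sqrt{nv}-n\delta$ at $(v_*,\delta_*)$ is $n(1/(2s),-1)$.
Since $\cK$ is convex, $(v_*,\delta_*)$ also maximizes $v/(2s)-\delta$ on $\cK$.
Therefore
\[
 0\le n\Gamma(s)=\frac z2\sqrt{nv_*}-n\delta_*=\frac{sz^2}2-n\delta_*,
\]
which proves the three displayed assertions. For any $s'>0$,
\[
 \frac{s'z^2}2+n\Gamma(s')\ge\frac{s'z^2}2+\frac{nv_*}{2s'}-n\delta_*\ge\Theta.
\]
Thus $\Theta=\inf_{s'>0}(s'z^2/2+n\Gamma(s'))$. By \eqref{eq:legendre},
$\Omega_n(z)$ is the same infimum with $\Lambda$ in place of $\Gamma$.
Lemma~\ref{lem:Gamma-Lambda} now gives the last assertion.
\end{proof}

\section{The upper bound}

\subsection{Gaussian means}

For a bounded Borel function $u$ on $X$ or $X^n$, put
\[
 \cM u:=\Phi^{-1}\bigl(\E\Phi(u)\bigr).
\]
This mean is monotone in $u$ and lies between $\inf u$ and $\sup u$. By Fubini's
theorem, it can be computed on $X^n$ one coordinate at a time.

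\begin{lem}\label{lem:mean}
Let $I\subset[-L,L]$ be a closed interval of length at most $\eta$, and let
$u,\tilde u:X\to I$ be Borel functions.
\begin{enumerate}[label=(\roman*),font=\upshape]
\item If $u\le\tilde u$, then $\cM\tilde u-\cM u\ge e^{-L\eta}\,\E(\tilde u-u)$.
\item If $w\ge0$ and $u+w\le L$, then
$\cM(u+w)-\cM u\ge w-\frac12e^{2L\eta}w\Var u$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varphi_-$ and $\varphi_+$ be the minimum and maximum of $\varphi$ on $I$.
Then $\varphi_+/\varphi_-\le e^{L\eta}$, and (i) follows from
\[
 \varphi_+(\cM\tilde u-\cM u)\ge\E\bigl(\Phi(\tilde u)-\Phi(u)\bigr)
 \ge\varphi_-\E(\tilde u-u).
\]

The function $U:=\varphi\circ\Phi^{-1}$ satisfies $U''=-1/U$, so
$U''\ge-1/\varphi_-$ on $\Phi(I)$. Taylor's formula for $U$ at $\E\Phi(u)$ gives
\[
 \E\varphi(u)\ge\varphi(\cM u)-\frac{\Var\Phi(u)}{2\varphi_-}
 \ge\varphi(\cM u)-\frac{\varphi_+^2\Var u}{2\varphi_-}.
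\]
Since $\varphi(\cM u)\ge\varphi_-$, it follows that
\[
 \frac d{dt}\Big|_{t=0}\cM(u+t)=\frac{\E\varphi(u)}{\varphi(\cM u)}
 \ge1-\frac12e^{2L\eta}\Var u.
\]
The same estimate applies to $u+t$ for $0\le t\le w$, with the interval
$(I+t)\cap[-L,L]$. Integration in $t$ proves (ii).
\end{proof}

\subsection{An inequality that tensorizes}

Fix $s,L>0$ and define
\[
 \Psi(w):=1+\int_0^w\Bigl(3L+\sqrt{s^2t^2+4s}\Bigr)\,dt\qquad(w\ge0).
\]
This function is increasing, and $0\le\Psi''\le s$. From
$\sqrt{s^2t^2+4s}-st\le4s/(st+2\sqrt s)$ we obtain
\begin{equation}\label{eq:Psi}
 \Psi(w)\le1+3Lw+\frac{sw^2}2+4\log\Bigl(1+\frac{w\sqrt s}2\Bigr).
\end{equation}
Define a nondecreasing function $\psi:\R\to[-\infty,\infty)$ by
\[
 \psi(S):=\begin{cases}-\infty,&S\le0,\\ 0,&0<S\le1,\\ \Psi^{-1}(S),&S>1.\end{cases}
\]

\begin{prop}\label{prop:functional}
Let $S\in\R$, and let $u_0,u_1:X^n\to[-L,L]$ be Borel functions such that
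\[
 u_1(y)-u_0(x)\ge\psi\bigl(S-d_p(x,y)^p\bigr)\qquad(x,y\in X^n).
\]
Then $\cM u_1-\cM u_0\ge\psi\bigl(S-n\Gamma(s)\bigr)$.
\end{prop}

\begin{proof}
Write $\Gamma:=\Gamma(s)$, and first let $n=1$. The assertion is trivial if
$S\le0$. If $S>0$, the choice $x=y$ gives $u_1\ge u_0$, which settles the case
$S-\Gamma\le1$. Assume therefore that $S-\Gamma>1$, and put
\[
 w:=\psi(S),\quad w_-:=\psi(S-1),\quad P:=\Psi'(w),\quad P_-:=\Psi'(w_-),\quad
 \eta:=1/P_-.
\]
We claim that
\begin{equation}\label{eq:key}
 e^{3L\eta}sw\eta^2\le1/P\le\eta.
\end{equation}
The second inequality holds because $P_-\le P$. For the first, note that
\[
 P^2-P_-^2=2\int_{w_-}^w\Psi'\Psi''\,dt\le2s\bigl(\Psi(w)-\Psi(w_-)\bigr)\le2s.
\]
With $R:=P-3L=\sqrt{s^2w^2+4s}$, this gives
\[
 e^{-3L\eta}P_-^2\ge P_-^2-3LP_-\ge P^2-2s-3LP=PR-2s.
\]
Since $P\ge R\ge sw$, we have $P(R-sw)\ge\frac12(R+sw)(R-sw)=2s$. Hence
$e^{-3L\eta}P_-^2\ge Psw$, which proves \eqref{eq:key}.

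The function $\psi$ is $\eta$-Lipschitz on $[S-1,S]$. As $d\le1$, the hypothesis
implies
\[
 u_1(y)-u_0(x)\ge w-\eta\,d(x,y)^p.
\]
Apply Lemma~\ref{lem:truncate} to $u_0/\eta$ and $(u_1-w)/\eta$. We obtain $m\in\R$
and an admissible pair $(g,h)$ such that $\bar g:=\eta(m+g)$ and
$\bar h:=\eta(m+h)$ satisfy
\[
 -L\le u_0\le\bar g\le\bar g+w\le\bar h+w\le u_1\le L.
\]
Both $\bar g$ and $\bar h$ take values in $[\eta m,\eta m+\eta]$. Put
$\delta:=\E(h-g)$. The definition of $\Gamma$ gives $\Var g\le2s(\delta+\Gamma)$.
By Lemma~\ref{lem:mean} and \eqref{eq:key},
\begin{align*}
 \cM u_1-\cM u_0
 &\ge\bigl(\cM(\bar h+w)-\cM(\bar g+w)\bigr)+\bigl(\cM(\bar g+w)-\cM\bar g\bigr)\\
 &\ge e^{-L\eta}\eta\delta+w-e^{2L\eta}sw\eta^2(\delta+\Gamma)\\
 &\ge w-\Gamma/P.
\end{align*}
Since $\psi$ is concave on $[1,\infty)$ and $\psi'(S)=1/P$, the last expression is
at least $\psi(S-\Gamma)$. This proves the case $n=1$.

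For $n\ge2$ and $x'\in X^{n-1}$, put $\tilde u_j(x'):=\cM(u_j(x',\cdot))$. These
are Borel functions with values in $[-L,L]$, and $\cM\tilde u_j=\cM u_j$. The case
$n=1$, applied with $S-d_p(x',y')^p$ in place of $S$, yields
\[
 \tilde u_1(y')-\tilde u_0(x')\ge\psi\bigl(S-\Gamma-d_p(x',y')^p\bigr).
\]
The assertion follows by induction on $n$.
\end{proof}

\subsection{Separation of two sets}

\begin{prop}\label{prop:sep-upper}
Let $\kappa_0,\kappa_1>0$, $\kappa_0+\kappa_1<1$, and
$z:=b(\kappa_0)+b(\kappa_1)$. There is $K=K(\kappa_0,\kappa_1)$ such that
\[
 \Sep(X_{n,p};\kappa_0,\kappa_1)^p\le\Omega_n(z)+K\log\bigl(2+\Omega_n(z)\bigr)
 \qquad(n\ge1).
\]
\end{prop}

\begin{proof}
Note that $z>0$, and take $s$ from Lemma~\ref{lem:saddle}. Put $z':=z+1/(2+s)$ and
$M:=K_1\log(2+s)$. Then $\Phi(-M)\le e^{-M}=(2+s)^{-K_1}$. If
$K_1=K_1(\kappa_0,\kappa_1)$ is large enough, it follows that $M\ge2z'$ and
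\begin{equation}\label{eq:M-choice}
 \Phi^{-1}\bigl(1-\kappa_1+\Phi(-M)\bigr)-\Phi^{-1}\bigl(\kappa_0-\Phi(-M)\bigr)<z'.
\end{equation}
Define $\Psi$ and $\psi$ with this $s$ and with $L:=2M$, and put
$S:=\Psi(z')+n\Gamma(s)$. Since
$\Psi(2z')-\Psi(z')\ge\frac32s(z')^2\ge n\Gamma(s)$, we have $\psi(S)\le2z'\le M$.

Suppose that Borel sets $A_0,A_1\subset X^n$ satisfy
$\mu^{\otimes n}(A_j)\ge\kappa_j$ and $d_p(A_0,A_1)^p\ge S$. Put
\[
 u_0:=\begin{cases}M&\text{on }A_0,\\-2M&\text{elsewhere},\end{cases}\qquad
 u_1:=\begin{cases}-M&\text{on }A_1,\\2M&\text{elsewhere}.\end{cases}
\]
For $(x,y)\in A_0\times A_1$ we have $\psi(S-d_p(x,y)^p)=-\infty$, and for all
other pairs $u_1(y)-u_0(x)\ge M\ge\psi(S)$. Proposition~\ref{prop:functional} thus
gives $\cM u_1-\cM u_0\ge z'$. But $\E\Phi(u_0)\ge\kappa_0-\Phi(-M)$ and
$\E\Phi(u_1)\le1-\kappa_1+\Phi(-M)$, so this contradicts \eqref{eq:M-choice}.

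Hence $\Sep(X_{n,p};\kappa_0,\kappa_1)^p\le S$. By \eqref{eq:Psi} and
$s(z')^2/2\le sz^2/2+z+1$,
\[
 S\le\frac{sz^2}2+n\Gamma(s)+K_2\log(2+s)=\Theta+K_2\log(2+s)
\]
with $K_2=K_2(\kappa_0,\kappa_1)$. Finally, $sz^2/2\le\Theta\le\Omega_n(z)+z^2/2$
by Lemma~\ref{lem:saddle}.
\end{proof}

\section{The lower bounds}

\subsection{Sums of potentials}

\begin{lem}\label{lem:sums}
Let $z>0$, and let $I\subset(0,1)$ be a compact set. There is $K=K(z,I)$ with the
following property. If $\Omega_n(z)\ge K$, then there exist $V>0$, $\Delta\ge0$,
and bounded Borel functions $G_0,G_1$ on $X^n$ such that
\begin{gather}
 d_p(x,y)^p\ge G_0(x)+G_1(y)\qquad(x,y\in X^n),\label{eq:G-dist}\\
 \mu^{\otimes n}\bigl(G_j\ge b(t)\sqrt V-\Delta/2\bigr)>t\qquad(t\in I,\ j=0,1),
 \label{eq:G-tail}\\
 z\sqrt V-\Delta\ge\Omega_n(z)-K,\qquad\Delta\le\tfrac12z\sqrt V+K.\label{eq:G-size}
\end{gather}
\end{lem}

\begin{proof}
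Take $(v_*,\delta_*)$ from Lemma~\ref{lem:saddle}. By Carath\'eodory's theorem,
this point lies within $1/(4n)$ of a convex combination, with weights
$t_1,t_2,t_3$, of the points given by three admissible pairs. Form a list
$(g_i,h_i)$, $1\le i\le n$, by repeating the $j$-th pair $\lfloor nt_j\rfloor$
times and filling the remaining places with $(0,0)$. Then
\[
 V:=\sum_i\Var g_i\ge nv_*-1,\qquad \Delta_0:=\sum_i\E(h_i-g_i)\le n\delta_*+1.
\]
Since $\sqrt V\ge\sqrt{nv_*}-1$, Lemma~\ref{lem:saddle} gives
\[
 z\sqrt V-\Delta_0\ge\Omega_n(z)-(z+1)^2,\qquad
 \Delta_0\le\tfrac12z\sqrt V+(z+1)^2.
\]
In particular, $V$ is large when $\Omega_n(z)$ is large. By \eqref{eq:var-diff},
the number $V':=\sum_i\Var h_i$ then satisfies
$|\sqrt{V'}-\sqrt V|\le2\Delta_0/\sqrt V\le z+1$. Put
\[
 G_0(x):=\sum_i\bigl(g_i(x_i)-\E g_i\bigr)-\frac{\Delta_0}2,\qquad
 G_1(y):=\sum_i\bigl(\E h_i-h_i(y_i)\bigr)-\frac{\Delta_0}2.
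\]
Adding the inequalities \eqref{eq:pair} gives \eqref{eq:G-dist}.

Let $c>0$ be the minimum of $\varphi$ on $\bigcup_{t\in I}[b(t)-1,b(t)]$, and put
$K_1:=2C_{\mathrm{BE}}/c$. If $\sqrt V\ge K_1$, Theorem~\ref{thm:BE} shows that
\[
 \mu^{\otimes n}\Bigl(G_0+\frac{\Delta_0}2\ge b(t)\sqrt V-K_1\Bigr)
 \ge t+\frac{cK_1-C_{\mathrm{BE}}}{\sqrt V}>t\qquad(t\in I).
\]
The same holds for $G_1$ with $V'$ in place of $V$. Thus \eqref{eq:G-tail} and
\eqref{eq:G-size} hold with $\Delta:=\Delta_0+2K_1+2(z+1)\max_I|b|$ and a
sufficiently large $K$.
\end{proof}

\begin{prop}\label{prop:sep-lower}
With $\kappa_0,\kappa_1,z$ as in Proposition~\ref{prop:sep-upper}, there is
$K=K(\kappa_0,\kappa_1)$ such that
$\Sep(X_{n,p};\kappa_0,\kappa_1)^p\ge\Omega_n(z)-K$ for all $n\ge1$.
\end{prop}

\begin{proof}
Take $K$ from Lemma~\ref{lem:sums} with $I=\{\kappa_0,\kappa_1\}$. We may assume
that $\Omega_n(z)\ge K$. The sets $A_j:=\{G_j\ge b(\kappa_j)\sqrt V-\Delta/2\}$
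have measure greater than $\kappa_j$, and
$d_p(A_0,A_1)^p\ge z\sqrt V-\Delta\ge\Omega_n(z)-K$.
\end{proof}

\subsection{An almost extremal observable}

To bound the observable diameter from below, one function must rule out every
short interval, however the excluded mass $\kappa$ is divided between the two tails.

\begin{prop}\label{prop:obs-lower}
For $0<\kappa\le1/20$, there is $K=K(p,\kappa)$ such that
\[
 \ObsDiam(X_{n,p};-\kappa)^p\ge\Omega_n(z_\kappa)-K\qquad(n\ge1).
\]
\end{prop}

\begin{proof}
Define $t_0\in(0,\kappa/2)$ by $b(t_0)=2^pb(\kappa/2)$. We may assume that
$\Omega_n(z_\kappa)$ exceeds any given constant depending on $p$ and $\kappa$. Apply
Lemma~\ref{lem:sums} with $z=z_\kappa$ and $I=[t_0,\kappa]$, and call its constant
$K_1$. By \eqref{eq:G-size}, $V$ is large and
\[
 0\le b_0:=\frac\Delta{2\sqrt V}\le\frac{b(\kappa/2)}2+\frac{K_1}{2\sqrt V}.
\]
Put $r:=b(\kappa/2)-b(\kappa)$. The inequality
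$1-\Phi(y+r)\le e^{-yr}(1-\Phi(y))$ at $y=b(\kappa)$ gives $b(\kappa)r\le\log2$.
Since $b(\kappa)\ge b(1/20)>1.644$,
\[
 b(\kappa)\Bigl(b(\kappa)-\frac{b(\kappa/2)}2\Bigr)
 =\frac{b(\kappa)^2-b(\kappa)r}2\ge\frac{1.644^2-\log2}2>1.
\]
For large $V$ we therefore have $b(t)(b(t)-b_0)>1$ for all $t\in(0,\kappa]$. Put
\[
 \ell(t):=\frac12\bigl(2\sqrt V\,(b(t)-b_0)\bigr)^{1/p}\qquad(0<t\le\kappa).
\]
Then $-\ell'(t)$ is a positive constant times $(y-b_0)^{1/p-1}e^{y^2/2}$ at
$y=b(t)$. The logarithmic derivative of this expression in $y$ is
$y-(1-1/p)/(y-b_0)>0$. As $b$ is decreasing, $\ell$ is convex. Moreover,
$\ell(t_0)\ge2\ell(\kappa/2)$ by the choice of $t_0$.

Define a $1$-Lipschitz function by
\[
 f(x):=\inf\Bigl\{d_p(x,y)-\tfrac12\bigl(2G_1(y)\bigr)^{1/p}\Bigm|G_1(y)\ge0\Bigr\}.
\]
On $\{G_1\ge0\}$ we have $f\le-\frac12(2G_1)^{1/p}$. On $\{G_0\ge0\}$ we have
$f\ge\frac12(2G_0)^{1/p}$, by \eqref{eq:G-dist} and the concavity of the $p$-th
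root. Hence \eqref{eq:G-tail} gives
\begin{equation}\label{eq:f-tails}
 \mu^{\otimes n}(f\ge\ell(t))>t,\qquad\mu^{\otimes n}(f\le-\ell(t))>t
 \qquad(t_0\le t\le\kappa).
\end{equation}

Suppose that $\mu^{\otimes n}(y_-\le f\le y_+)\ge1-\kappa$. Choose $t_\pm\ge0$ with
$t_-+t_+=\kappa$ such that $\mu^{\otimes n}(f<y_-)\le t_-$ and
$\mu^{\otimes n}(f>y_+)\le t_+$. By \eqref{eq:f-tails},
\[
 y_+-y_-\ge\ell(\max\{t_+,t_0\})+\ell(\max\{t_-,t_0\}).
\]
If both $t_\pm\ge t_0$, the right-hand side is at least $2\ell(\kappa/2)$ by
convexity. Otherwise it is at least $\ell(t_0)\ge2\ell(\kappa/2)$. Finally,
$(2\ell(\kappa/2))^p=z_\kappa\sqrt V-\Delta\ge\Omega_n(z_\kappa)-K_1$.
\end{proof}

\subsection{Block amplification}

\begin{prop}\label{prop:block}
For every $0<\kappa<1$ and all large $n$,
$\ObsDiam(X_{n,p};-\kappa)^p\gtrsim\Omega_n(1)$.
\end{prop}

\begin{proof}
Put $S_m:=\Sep(X_{m,p};1/4,1/4)$, which is nondecreasing in $m$. We first check
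that $S_m^p\gtrsim\Omega_m(1)$ for large $m$. If $\Omega_m(1)\to\infty$, this
follows from Proposition~\ref{prop:sep-lower}. Otherwise it is enough to find one
$m$ with $S_m>0$. For $o\in\operatorname{supp}\mu$, the function $d(o,\cdot)$ has
positive variance. By the central limit theorem, the lower and upper quartiles of
the $1$-Lipschitz function $m^{-1}\sum_id(o,x_i)$ differ for large $m$, and
\eqref{eq:quantile-sep} applies.

Choose $A_0,A_1\subset X^m$ of measure at least $1/4$ with
$r:=d_p(A_0,A_1)\ge S_m/2$, and put $f:=\min\{d_p(\cdot,A_0),r\}$. The function
$f/r$ takes each of the values $0$ and $1$ with probability at least $1/4$, so its
variance is at least $1/8$. For $n\ge km$, let $F$ be the average of $f$ over $k$
disjoint blocks of $m$ coordinates. Then $F$ is $1$-Lipschitz on $X_{n,p}$. By
Theorem~\ref{thm:BE}, the probability that $F$ lies in a given interval of length
$r/k$ is at most $C/\sqrt k$, with $C$ universal. Fix $k$ with
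$C/\sqrt k<1-\kappa$, and take $m:=\lfloor n/k\rfloor$. Then
$\ObsDiam(X_{n,p};-\kappa)\ge S_m/(2k)$. Since
$\Omega_m(1)\ge(m/n)\Omega_n(1)$, the assertion follows.
\end{proof}

\section{Regularly varying profiles and the case \texorpdfstring{$p=1$}{p=1}}

Put $R_n:=\Omega_n(1)^{1/p}$.

\begin{prop}\label{prop:regular}
Assume that $R_n\to\infty$ and that $\Omega_n(z)^{1/p}\sim z^\theta R_n$ for every
$z>0$, where $0<\theta\le1$. Then, for every $0<\kappa<1$,
\[
 \limsup_{n\to\infty}\frac{\ObsDiam(X_{n,p};-\kappa)}{R_n}\le D_\theta(\kappa).
\]
If $\theta=1$, then $\ObsDiam(X_{n,p};-\kappa)\sim z_\kappa R_n$.
\end{prop}

\begin{proof}
Let $f_n$ be $1$-Lipschitz on $X_{n,p}$, and put $T_n:=R_n^{-1}Q_{f_n}\circ\Phi$.
Then $T_n$ is nondecreasing, and $f_n/R_n$ has law $(T_n)_*\gamma$. By
\eqref{eq:quantile-sep} and Proposition~\ref{prop:sep-upper},
\begin{equation}\label{eq:Tn}
 \limsup_{n\to\infty}\bigl(T_n(t')-T_n(t)\bigr)\le(t'-t)^\theta\qquad(t<t').
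\end{equation}

For the upper bound we may assume that $T_n(0)=0$. By Helly's theorem, every
subsequence has a further subsequence along which $T_n$ converges pointwise to a
nondecreasing function $T$ with $|T(t')-T(t)|\le|t'-t|^\theta$. Given $\eps>0$,
choose a closed interval $I$ of length at most $D_\theta(\kappa)+\eps$ with
$\gamma(T^{-1}(I))\ge1-\kappa$. The preimage under $T$ of the open
$\eps$-neighborhood of $I$ is an open interval containing the closed interval
$T^{-1}(I)$. It therefore has measure greater than $1-\kappa$, and contains a
compact interval $[t,t']$ of measure at least $1-\kappa$. Along the subsequence,
\[
 \PartDiam(f_n/R_n;1-\kappa)\le T_n(t')-T_n(t)\longrightarrow T(t')-T(t)
 \le D_\theta(\kappa)+3\eps.
\]
As the $f_n$ are arbitrary, the first assertion follows.

Let $\theta=1$. The interval $[-z_\kappa/2,z_\kappa/2]$ has $\gamma$-measure
$1-\kappa$, so $D_1(\kappa)\le z_\kappa$. For the lower bound, fix a large $m>0$.
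Proposition~\ref{prop:sep-lower} gives sets $A_0,A_1\subset X^n$ of measure at least
$\Phi(-m)$ with $d_p(A_0,A_1)\ge(2m-o(1))R_n$. For $f_n:=d_p(\cdot,A_0)$, we have
$T_n(-m)=0$ and $\liminf_nT_n(t')\ge2m$ for every $t'>m$. Together with
\eqref{eq:Tn}, this forces $T_n(t)\to t+m$ for $|t|\le m$. The convergence is
uniform by monotonicity. Hence, by \eqref{eq:pd-stable},
\[
 \liminf_{n\to\infty}\PartDiam(f_n/R_n;1-\kappa)
 \ge\PartDiam\bigl(\gamma;1-\kappa-2\Phi(-m)\bigr).
\]
The right-hand side tends to $z_\kappa$ as $m\to\infty$.
\end{proof}

Let $\sigma_X^2$ be the supremum of the variances of the $1$-Lipschitz functions on
$X$. This is the spread constant of \cite{ABS}.

\begin{prop}\label{prop:p1}
For every $0<\kappa<1$, we have
$\ObsDiam(X_{n,1};-\kappa)\sim z_\kappa\sigma_X\sqrt n$.
\end{prop}

\begin{proof}
Let $p=1$. If $f$ is $1$-Lipschitz and $\inf f=0$, then $(f,f)$ is admissible. Hence
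$(\sigma_X^2,0)\in\cK$. Conversely, for an admissible pair $(g,h)$, the
$1$-Lipschitz function $f:=\inf_y(h(y)+d(\cdot,y))$ satisfies $g\le f\le h$. By
\eqref{eq:var-diff}, it follows that $v\le\sigma_X^2+2\delta$ on $\cK$. The number
$\Theta$ of Lemma~\ref{lem:saddle} thus satisfies
\[
 0\le\Theta-z\sigma_X\sqrt n\le\sup_{\delta\ge0}\bigl(z\sqrt{2n\delta}-n\delta\bigr)
 =\frac{z^2}2.
\]
So $|\Omega_n(z)-z\sigma_X\sqrt n|\le z^2$, and Proposition~\ref{prop:regular}
applies with $\theta=1$.
\end{proof}

\section{Measures on the interval}

In this section $X=[0,1]$, and $\cL$ is Lebesgue measure on $(0,1)$, so that
$\mu=Q_*\cL$. Monotone couplings are optimal on the line. Thus, for nondecreasing
$T,\tilde T:(0,1)\to[0,1]$,
\begin{equation}\label{eq:monotone}
 W_p\bigl((Q\circ T)_*\cL,(Q\circ\tilde T)_*\cL\bigr)^p
 =\int_0^1|Q\circ T-Q\circ\tilde T|^p\,du.
\end{equation}
For a probability measure $\nu\ll\mu$, put $f:=(d\nu/d\mu)\circ Q$ and
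$F(u):=\int_0^uf$, and let $F^{-1}$ be the generalized inverse. Then
\begin{equation}\label{eq:lift}
 \nu=Q_*(f\cL)=(Q\circ F^{-1})_*\cL,\qquad
 H(\nu\mid\mu)=\int_0^1(f\log f-f+1)\,du.
\end{equation}
The integrand is at least $c\min\{|f-1|,|f-1|^2\}$ with a universal $c>0$, and it
is equivalent to $(f-1)^2/2$ as $f\to1$.

Conversely, let $\chi$ be $\frac12$-Lipschitz on $[0,1]$ with $\chi(0)=\chi(1)=0$.
Relative entropy does not increase under the map $Q$, so
\begin{equation}\label{eq:perturb}
 H\bigl((Q\circ(\id+\chi))_*\cL\mid\mu\bigr)
 \le\int_0^1\bigl(\chi'-\log(1+\chi')\bigr)\,du\le\int_0^1(\chi')^2\,du.
\end{equation}
Applying this and \eqref{eq:monotone} to $\pm\chi$, where $\chi\not\equiv0$, gives
\begin{equation}\label{eq:test}
 \int_0^1\bigl|Q(u+\chi(u))-Q(u-\chi(u))\bigr|^p\,du
 \le2^p\,\omega\Bigl(\int_0^1(\chi')^2\,du\Bigr).
\end{equation}

\subsection{The order of the profile}

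\begin{lem}\label{lem:dyadic}
We have $n\,\omega(1/n)\asymp\inf_{s\ge1}(s+n\,\Xi(s))$.
\end{lem}

\begin{proof}
By \eqref{eq:legendre} and the monotonicity of $\Lambda$, the number
$n\,\omega(1/n)\ge\omega(1)>0$ differs from $\inf_{s\ge1}(s+n\Lambda(s))$ by at
most $1$. It therefore suffices to find $C_p\ge1$ such that
\begin{equation}\label{eq:Xi-Lambda}
 \Xi(C_ps)\le2^p\Lambda(s),\qquad\Lambda(C_ps)\le2^p\,\Xi(s)\qquad(s\ge1).
\end{equation}

Take $r_I\in[0,|I|/4]$ for $I\in\cI$, only finitely many of them nonzero, and put
\[
 \chi(u):=\max_{I\in\cI}r_I\bigl(1-2\operatorname{dist}(u,I)/|I|\bigr)_+.
\]
Each $I$ is at distance $|I|$ from $\{0,1\}$, so $\chi(0)=\chi(1)=0$. Also $\chi$
is $\frac12$-Lipschitz, $\chi\ge r_I$ on $I$, and
$\int(\chi')^2\le4\sum_Ir_I^2/|I|$. By \eqref{eq:test} and \eqref{eq:legendre},
\[
 \sum_IE_I(r_I)\le2^p\Bigl(\Lambda(s)+4s\sum_I\frac{r_I^2}{|I|}\Bigr).
\]
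This proves the first inequality in \eqref{eq:Xi-Lambda}.

For the second, let $t:=H(\nu\mid\mu)<\infty$, and take $f$ as in \eqref{eq:lift}.
Put $\xi_0:=(f-1)\mathbf 1_{\{|f-1|\le1/16\}}$ and $\xi:=\xi_0-\int\xi_0$. Below,
$C$ denotes universal constants. We have
\[
 |\xi|\le\frac18,\qquad\int\xi^2\le Ct,\qquad
 \int|f-1-\xi|\le2\int|f-1-\xi_0|\le Ct.
\]
Since $\diam X\le1$, the last estimate shows that $\nu':=Q_*((1+\xi)\cL)$ satisfies
$W_p(\nu,\nu')^p\le Ct$. Put $\chi(u):=\int_0^u\xi$ and $r_I:=\max_I|\chi|$. Then
$r_I\le|I|/4$, because $|\chi(u)|\le\min\{u,1-u\}/8$. The map $\id+\chi$ pushes
$(1+\xi)\cL$ forward to $\cL$, so
\[
 W_p(\nu',\mu)^p\le\int_0^1|Q(u+\chi(u))-Q(u)|^p(1+\xi(u))\,du
 \le2\sum_IE_I(r_I)\le2\,\Xi(s)+2s\sum_I\frac{r_I^2}{|I|}.
\]
For $I=[l,2l]\subset[0,1/2]$ we have $r_I\le\int_0^{2l}|\xi|$, and hence
\[
 \frac{r_I^2}{|I|}\le8\int_{2l}^{4l}\Bigl(\frac1u\int_0^u|\xi|\Bigr)^2du.
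\]
Hardy's inequality, used at both endpoints, gives
$\sum_Ir_I^2/|I|\le64\int\xi^2\le Ct$. By the triangle inequality,
$W_p(\nu,\mu)^p\le2^p(\Xi(s)+Cst)$ for $s\ge1$. This completes the proof.
\end{proof}

\begin{lem}\label{lem:modulus}
Put $N_n:=\max_{1\le k\le n}kE(k^{-1/2})$. Then $n\,\omega(1/n)\le3N_n$. If $Q$ is
Lipschitz near $0$ and near $1$, then $N_n\lesssim n\,\omega(1/n)$.
\end{lem}

\begin{proof}
If $H(\nu\mid\mu)\le t$, Pinsker's inequality gives $|F-\id|\le\sqrt t$ in
\eqref{eq:lift}. Hence $|F^{-1}-\id|\le\sqrt t$, and $\omega_0(t)\le E(\sqrt t)$ by
\eqref{eq:monotone}. The function $E$ is nondecreasing, and it is constant on
$[1,\infty)$. Take $k=n$ if $t\le1/n$, take $k=\lfloor1/t\rfloor$ if $1/n<t\le1$,
and take $k=1$ if $t>1$. In each case we find $E(\sqrt t)\le N_n/k\le N_n(1/n+2t)$.
This affine bound also majorizes $\omega$, which proves the first assertion.

For the second, choose $\eps\in(0,1/4)$ such that $Q$ is Lipschitz on
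$(-\infty,2\eps]$ and on $[1-2\eps,\infty)$, and $Q(2\eps)<Q(1-2\eps)$. Let
$I:=[\eps,1-\eps]$ and $0<r\le\eps/2$. Applying \eqref{eq:test} to
$\chi(u):=r\min\{1,u/\eps,(1-u)/\eps\}$ gives $E_I(r)\lesssim\omega(r^2)$. Moreover,
\[
 \int_I\bigl(Q(u+r)-Q(u-r)\bigr)\,du\ge2r\bigl(Q(1-2\eps)-Q(2\eps)\bigr),
\]
so $E_I(r)\gtrsim r^p$ by H\"older's inequality, while $E(r)-E_I(r)\lesssim r^p$.
Thus $E(r)\lesssim\omega(r^2)$ for $r\le\eps/2$, and hence for all $r\le1$. It
follows that $kE(k^{-1/2})\lesssim k\,\omega(1/k)\le n\,\omega(1/n)$ for $k\le n$.
\end{proof}

\subsection{The profile at a power-type zero}

Assume now that $\rho$ is as in Theorem~\ref{thm:constants}. Since $\rho>0$ a.e.,
$Q$ is absolutely continuous, with $Q'=1/\rho(Q)$ a.e.\ on $(0,1)$. Integrating
\eqref{eq:power} and inverting, we obtain, outside a null set,
\begin{equation}\label{eq:Qprime}
 Q'(\lambda\pm y)=(\tau k_\pm+o(1))\,y^{\tau-1}\quad(y\downarrow0),\qquad
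 Q'(u)\lesssim|u-\lambda|^{\tau-1}.
\end{equation}
Consequently, for $|r|,|r'|\le C\eps$ with $C$ fixed,
\begin{equation}\label{eq:dominate}
 |Q(u+r)-Q(u+r')|\lesssim\eps\,(\eps+|u-\lambda|)^{\tau-1}.
\end{equation}
Note that $p(1-\tau)-1$ has the sign of $\alpha_*(p-1)-1$. For small $\eps>0$ and
$\chi\in C[0,1]$, define $e(\eps)$ and $\cE(\chi)$ by the following table:
\[
\begin{array}{c|c|c}
 &e(\eps)&\cE(\chi)\\ \hline
 \alpha_*(p-1)<1&\eps^p&\int_0^1|\chi Q'|^p\,du\\[1mm]
 \alpha_*(p-1)=1&\eps^p\log(1/\eps)&\tau^p(k_-^p+k_+^p)|\chi(\lambda)|^p\\[1mm]
 \alpha_*(p-1)>1&\eps^{1+p\tau}&J\,|\chi(\lambda)|^{1+p\tau}
\end{array}
\]
In each case $\cE$ is finite and continuous for the uniform norm.

\begin{lem}\label{lem:cost}
Let $\eps_j\to0$ be positive. Let $\chi_j$ and $\tilde\chi_j$ be Borel functions
on $(0,1)$ converging uniformly to $\chi,\tilde\chi\in C[0,1]$. Then
\[
 \frac1{e(\eps_j)}\int_0^1
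 \bigl|Q(u+\eps_j\chi_j(u))-Q(u+\eps_j\tilde\chi_j(u))\bigr|^p\,du
 \longrightarrow\cE(\chi-\tilde\chi).
\]
\end{lem}

\begin{proof}
Suppose that $\alpha_*(p-1)<1$. The integrand divided by $\eps_j^p$ tends to
$|(\chi-\tilde\chi)Q'|^p$ wherever $Q$ is differentiable. By \eqref{eq:dominate},
it is dominated by a multiple of the integrable function $|u-\lambda|^{p(\tau-1)}$.

Suppose that $\alpha_*(p-1)>1$, and substitute $u=\lambda+\eps_jy$. By
\eqref{eq:Qprime}, $\eps^{-\tau}(Q(\lambda+\eps y)-a)\to q(y)$ locally uniformly.
Hence the integrand divided by $\eps_j^{p\tau}$ tends to
$|q(y+\chi(\lambda))-q(y+\tilde\chi(\lambda))|^p$. By \eqref{eq:dominate}, it is
dominated by a multiple of $(1+|y|)^{p(\tau-1)}$, which is integrable on $\R$. The
integral of the limit is $\cE(\chi-\tilde\chi)$ by the homogeneity of $q$.

Finally suppose that $\alpha_*(p-1)=1$, and put $l_j:=\log(1/\eps_j)$. By
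\eqref{eq:dominate}, the ranges $|u-\lambda|\le\eps_jl_j$ and $|u-\lambda|\ge1/l_j$
contribute $O(\eps_j^p\log l_j)$ to the integral. For $u=\lambda\pm y$ with
$\eps_jl_j<y<1/l_j$, \eqref{eq:Qprime} shows that the integrand equals
\[
 \frac{\eps_j^p}y\Bigl(\tau^pk_\pm^p|\chi(\lambda)-\tilde\chi(\lambda)|^p+o(1)\Bigr)
\]
uniformly in $y$. The integral of $1/y$ over this range is $l_j-2\log l_j\sim l_j$.
\end{proof}

\begin{prop}\label{prop:profile}
In each of the cases {\rm(a)}, {\rm(b)}, {\rm(c)} of Theorem~\ref{thm:constants},
and for every $z>0$,
\[
 \Omega_n(z)\sim\cE_*\,n\,e(z/\sqrt n),\qquad\cE_*:=\sup_{\chi\in\cB}\cE(\chi).
\]
\end{prop}

\begin{proof}
We first show that $\omega_0(\eps^2/2)\sim\cE_*e(\eps)$ as $\eps\downarrow0$. Let
$\chi\in\cB$ be Lipschitz with $\int(\chi')^2<1$. By the first inequality in
\eqref{eq:perturb}, the measure $(Q\circ(\id+\eps\chi))_*\cL$ has entropy at most
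$\eps^2/2$ for small $\eps$. Thus \eqref{eq:monotone} and Lemma~\ref{lem:cost} give
$\liminf\omega_0(\eps^2/2)/e(\eps)\ge\cE(\chi)$. Such $\chi$ are uniformly dense in
$\cB$, so the lower limit is at least $\cE_*$.

Conversely, let $\eps_j\to0$ and $H(\nu_j\mid\mu)\le\eps_j^2/2$, and take $f_j,F_j$
as in \eqref{eq:lift}. Write $(f_j-1)/\eps_j=\xi_j+\zeta_j$, where $\xi_j$ is the
part on $\{|f_j-1|\le\sqrt{\eps_j}\}$. The estimates following \eqref{eq:lift} give
\[
 \|\xi_j\|_{L^2}\le1+o(1),\qquad\|\zeta_j\|_{L^1}=O(\sqrt{\eps_j}).
\]
Along a subsequence, $\xi_j$ converges weakly in $L^2$. Then $(\id-F_j)/\eps_j$
converges uniformly to some $\chi\in\cB$. Since
$F_j^{-1}-\id=(\id-F_j)\circ F_j^{-1}$, we get first $F_j^{-1}\to\id$ and then
$(F_j^{-1}-\id)/\eps_j\to\chi$, both uniformly. By \eqref{eq:monotone} and
Lemma~\ref{lem:cost}, $W_p(\nu_j,\mu)^p/e(\eps_j)\to\cE(\chi)\le\cE_*$ along the
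subsequence. This proves the claim.

In all three cases, $h(t):=\cE_*e(\sqrt{2t})$ is increasing and concave on some
interval $(0,t_0]$, and $h(t)/t\to\infty$ as $t\downarrow0$. Extend $h$ by the
constant $h(t_0)$ beyond $t_0$. Since $\omega_0\le1$, for each $\eta>0$ there is
$C_\eta$ such that the concave function $(1+\eta)h(t)+C_\eta t$ majorizes
$\omega_0$. Hence $\omega(t)\sim h(t)$ as $t\downarrow0$, and the assertion follows.
\end{proof}

\subsection{Supercritical lower bound}

We use the following almost sure form of Donsker's theorem; see
\cite[Section~3.1]{SW}.

\begin{thm}[Uniform quantile process]\label{thm:Donsker}
There is a probability space carrying a Brownian bridge $B$ and, for each $n$,
independent uniform variables $Y_{n,1},\dots,Y_{n,n}$ on $(0,1)$, such that the
quantile function $G_n$ of their empirical measure satisfies
$\sqrt n\,(G_n-\id)\to B$ uniformly, almost surely.
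\end{thm}

\begin{prop}\label{prop:super}
In case {\rm(c)} of Theorem~\ref{thm:constants}, for every $0<\kappa<1$,
\[
 \liminf_{n\to\infty}\frac{\ObsDiam(X_{n,p};-\kappa)}{R_n}\ge D_\theta(\kappa).
\]
\end{prop}

\begin{proof}
The Cauchy--Schwarz inequality on $[0,\lambda]$ and on $[\lambda,1]$ gives
\begin{equation}\label{eq:tent}
 \max_{\chi\in\cB}|\chi(\lambda)|=\sigma,
\end{equation}
the maximum being attained by a function linear on these two intervals. Hence
$R_n^p\sim J\sigma^{p\theta}n\,e(n^{-1/2})$ by Proposition~\ref{prop:profile}.

On the probability space of Theorem~\ref{thm:Donsker}, the point
$x_n:=(Q(Y_{n,i}))_{i\le n}$ has law $\mu^{\otimes n}$, and $Z:=B(\lambda)/\sigma$
has law $\gamma$. Fix $0<\eps<1-\kappa$. By Egorov's theorem and tightness, there
is an event $A$ of probability at least $1-\eps$ on which the convergence in
Theorem~\ref{thm:Donsker} is uniform and $B$ stays in a compact subset of $C[0,1]$.
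Let $\xi,\xi'$ be two sample points. Matching equal indices couples the empirical
measures of $x_n(\xi)$ and $x_n(\xi')$, so \eqref{eq:monotone} gives
\[
 d_p(x_n(\xi),x_n(\xi'))^p\ge n\int_0^1|Q\circ G_n(\xi)-Q\circ G_n(\xi')|^p\,du.
\]
It follows that there are numbers $\eta_n\to0$ with
\begin{equation}\label{eq:holder-lower}
 \frac{d_p(x_n(\xi),x_n(\xi'))}{R_n}\ge|Z(\xi)-Z(\xi')|^\theta-\eta_n
 \qquad(\xi,\xi'\in A).
\end{equation}
Indeed, otherwise the inequality would fail by a fixed amount along sequences
$n_j\to\infty$ and $\xi_j,\xi_j'\in A$. We may assume that $B(\xi_j)$ and
$B(\xi_j')$ converge uniformly, and Lemma~\ref{lem:cost} with $\eps_j=n_j^{-1/2}$
then gives a contradiction.

Let $T:\R\to\R$ satisfy $|T(t)-T(t')|\le|t-t'|^\theta$, and put
\[
 f_n(x):=\inf_{\xi\in A}\bigl(R_nT(Z(\xi))+d_p(x,x_n(\xi))\bigr).
\]
This function is finite and $1$-Lipschitz. By \eqref{eq:holder-lower},
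$|f_n(x_n)/R_n-T(Z)|\le\eta_n$ on $A$. Therefore, by \eqref{eq:pd-stable}, the
lower limit in the statement is at least $\PartDiam(T_*\gamma;1-\kappa-\eps)$.
Let $\eps\downarrow0$ and take the supremum over $T$.
\end{proof}

\section{Proof of the main theorem and its consequences}

\begin{proof}[Proof of Main Theorem]
Part (iii) consists of Propositions~\ref{prop:sep-upper} and~\ref{prop:sep-lower}.
By \eqref{eq:obs-sep}, Proposition~\ref{prop:sep-upper} with
$\kappa_0=\kappa_1=\kappa/2$ gives the upper bound in (ii) for every $0<\kappa<1$.
Since $\Omega_n(z_\kappa)\ge\Omega_1(z_\kappa)>0$, it also gives the upper bound in
(i). The lower bounds in (ii) and (i) are Propositions~\ref{prop:obs-lower}
and~\ref{prop:block}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Apply part (i) of Main Theorem together with Lemmas~\ref{lem:dyadic}
and~\ref{lem:modulus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constants}]
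By Proposition~\ref{prop:profile} and \eqref{eq:tent}, $R_n$ is equivalent to the
right-hand side of the asserted formula without its factor $z_\kappa$ or
$D_\theta(\kappa)$. The same proposition verifies the hypotheses of
Proposition~\ref{prop:regular}, with $\theta=1$ in cases (a) and (b), and with
$\theta=1/p+\tau$ in case (c). This proves (a), (b), and the upper bound in (c).
The lower bound in (c) is Proposition~\ref{prop:super}. Comparing (c) with part
(ii) of Main Theorem gives $D_\theta(\kappa)=z_\kappa^\theta$ for $\kappa\le1/20$.
\end{proof}

\begin{rem}\label{rem:kappa}
If $|T(t)-T(t')|\le|t-t'|^\theta$, then $T([-1,1])$ is an interval of length at
most $2$ with $T_*\gamma$-measure greater than $1/2$. Dividing it into
$\lfloor1/(2(1-\kappa))\rfloor$ equal parts shows that $D_\theta(\kappa)=O(1-\kappa)$
as $\kappa\uparrow1$. Since $z_\kappa$ has order $1-\kappa$, we get
$D_\theta(\kappa)<z_\kappa^\theta$ for $\theta<1$ and $\kappa$ near $1$. By
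Theorem~\ref{thm:constants}(c), part (ii) of Main Theorem therefore cannot hold for
all $\kappa$.
\end{rem}

\begin{rem}\label{rem:examples}
In \cite{Shioya}, \eqref{eq:power} is assumed only up to constant factors. Then $Q$
is still Lipschitz near $0$ and $1$, \eqref{eq:dominate} still holds, and
$Q'(u)\asymp|u-\lambda|^{\tau-1}$ near $\lambda$ on at least one side. Integration
gives $E(r)\asymp e(r)$ as $r\downarrow0$. By Theorem~\ref{thm:interval}, the
observable diameter is bounded if $e(r)=O(r^2)$, and has order
$(n\,e(n^{-1/2}))^{1/p}$ otherwise. This is the main theorem of \cite{Shioya} for
$p<\infty$.

For a zero of infinite order, let $\rho(x)\asymp\exp(-|x-a|^{-\beta})$ with
$\beta>0$, and let $p>1$. With $l(y):=(\log(1/y))^{-1/\beta}$, we have
$|Q(\lambda\pm y)-a|\asymp l(y)$ and $Q'(\lambda\pm y)\asymp l(y)^{1+\beta}/y$ for
small $y>0$. The range $|u-\lambda|\le2r$ contributes an amount of order
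$r\,l(r)^p$ to $E(r)$, and the rest contributes $O(r\,l(r)^{p(1+\beta)})$. Hence
\[
 \ObsDiam(X_{n,p};-\kappa)\asymp n^{1/(2p)}(\log n)^{-1/\beta}.
\]
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABS} N.~Alon, R.~Boppana, and J.~Spencer, \emph{An asymptotic
isoperimetric inequality}, Geom. Funct. Anal. \textbf{8} (1998), 411--436.

\bibitem{Bobkov} S.~G. Bobkov, \emph{An isoperimetric inequality on the discrete
cube, and an elementary proof of the isoperimetric inequality in Gauss space},
Ann. Probab. \textbf{25} (1997), 206--214.

\bibitem{BG} S.~G. Bobkov and F.~G\"otze, \emph{Exponential integrability and
transportation cost related to logarithmic Sobolev inequalities}, J. Funct. Anal.
\textbf{163} (1999), 1--28.

\bibitem{Borell} C.~Borell, \emph{The Ehrhard inequality}, C. R. Math. Acad. Sci.
Paris \textbf{337} (2003), 663--666.

\bibitem{GL} N.~Gozlan and C.~L\'eonard, \emph{A large deviation approach to some
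transportation cost inequalities}, Probab. Theory Related Fields \textbf{139}
(2007), 235--283.

\bibitem{GRS} N.~Gozlan, C.~Roberto, and P.-M. Samson, \emph{From dimension free
concentration to the Poincar\'e inequality}, Calc. Var. Partial Differential
Equations \textbf{52} (2015), 899--925.

\bibitem{Gromov} M.~Gromov, \emph{Metric structures for Riemannian and
non-Riemannian spaces}, Birkh\"auser, 2007.

\bibitem{Marton} K.~Marton, \emph{A simple proof of the blowing-up lemma}, IEEE
Trans. Inform. Theory \textbf{32} (1986), 445--446.

\bibitem{Nakajima} H.~Nakajima, \emph{Isoperimetric inequality on a metric measure
space and Lipschitz order with an additive error}, arXiv:1902.07424.

\bibitem{OS} R.~Ozawa and T.~Shioya, \emph{Estimate of observable diameter of
$l_p$-product spaces}, Manuscripta Math. \textbf{147} (2015), 501--509.

\bibitem{Petrov} V.~V. Petrov, \emph{Sums of independent random variables},
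Springer, 1975.

\bibitem{ShioyaBook} T.~Shioya, \emph{Metric measure geometry}, IRMA Lectures in
Mathematics and Theoretical Physics, vol.~25, European Mathematical Society, 2016.

\bibitem{Shioya} T.~Shioya, \emph{Observable diameter of product measures with a
power-type interior zero}, arXiv:2610.35889.

\bibitem{SW} G.~R. Shorack and J.~A. Wellner, \emph{Empirical processes with
applications to statistics}, Wiley, 1986.

\bibitem{Villani} C.~Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\bibitem{Yu} L.~Yu, \emph{Exact exponents for concentration and isoperimetry in
product Polish spaces}, arXiv:2205.07596.

\end{thebibliography}

\end{document}
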